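\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mR}{\mathcal{R}}

\begin{document}

\title{Three-dimensional Heterotic solitons beyond the strong condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moroianu, Murcia and Shahbazi proved that a non-flat compact three-dimensional \emph{strong} Heterotic soliton has constant dilaton and is hyperbolic or locally isometric to the Heisenberg group. We drop the strong condition and classify all compact three-dimensional Heterotic solitons with constant dilaton, which we show to be those with constant scalar curvature and constant Ricci norm. Apart from the locally homogeneous solitons there is exactly one more class. It is governed by a vortex-type system and occurs only on spherical space forms. We construct a soliton of this class on $S^3$ for every polystable divisor on $\mathbb{CP}^1$, and infinitely many on every spherical space form. These appear to be the first compact three-dimensional Heterotic solitons that are not locally homogeneous. We also extend the local rigidity of the hyperbolic solitons to a global gap theorem.
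\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This article determines the compact three-dimensional Heterotic solitons with constant dilaton and constructs infinitely many inhomogeneous ones. Fix $\kappa>0$. Following Moroianu, Murcia and Shahbazi \cite{MMS22,MMS24}, a \emph{Heterotic soliton} on an oriented three-manifold $M$ consists of a metric $g$, a closed one-form $\varphi$ and a three-form $H=f\nu_g$ such that:
\begin{equation}\label{eq:system}
\Ric^{g,H}+\nabla^{g,H}\varphi+\kappa\,\mR^{g,H}\circ\mR^{g,H}=0,\qquad
\delta^g\varphi+|\varphi|^2-|H|^2+\kappa\,|\mR^{g,H}|^2=0.
\end{equation}
Here $\nabla^{g,H}$ is the metric connection with torsion $-H$ and $\mR^{g,H}$ is its curvature. The system is written out in Section \ref{sec:system}. Its solutions are backgrounds of Heterotic supergravity and self-similar solutions of the Heterotic-Ricci flow. The dilaton is \emph{constant} if $\varphi=0$. For compact $M$ the following was known.

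\begin{itemize}
\item A soliton is \emph{strong} if it also satisfies the Yang--Mills type equation $\nabla^{g,H\ast}\mR^{g,H}+\varphi\lrcorner\mR^{g,H}=0$. By the main theorem of \cite{MMS24}, non-flat strong solitons have constant dilaton and are hyperbolic or locally Heisenberg. The same paper shows that Einstein solitons have constant dilaton and are locally rigid.

\item A non-flat soliton with constant dilaton has $\kappa f^2\in\{1,2,3\}$, and it is locally homogeneous in the last two cases \cite{MMS22,MMS24}. The case $\kappa f^2=1$ was left unclassified. It was only known to give rise to an auxiliary Sasakian structure \cite{MMS22}.

\item Moroianu, Pino Carmona and Shahbazi \cite{MPS1,MPS2} have since studied a variant of \eqref{eq:system} with an independent connection, for which the Yang--Mills equation is part of the definition. They treat non-zero parallel torsion, and zero torsion with harmonic curvature. The non-flat solutions are again hyperbolic or locally Heisenberg.

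\item The open case $\kappa f^2=1$ concerns metrics with principal Ricci curvatures $\frac{1}{2\kappa}(-1,-1,1)$. Locally these depend on two functions of one variable \cite{Kow}. They have positive constant vector curvature in the sense of Schmidt and Wolfson, whose structure theorems \cite{SW1} cover the negative and zero cases. The compact examples of \cite{SW2} in the positive case are not required to have constant scalar curvature. Bryant has announced a link between certain special constant Ricci eigenvalues and holomorphic curves \cite{Bry}; we have not seen that work and do not use it.
\end{itemize}

\subsection{Main results and overview}

\begin{itemize}
\item In Section \ref{sec:system} we prove that a compact soliton has constant dilaton as soon as $s_g$ and $|\Ric^g|$ are constant (Proposition \ref{prop:constant}). In \cite{MMS24} this conclusion is obtained for Einstein metrics, while under the present hypothesis a possible exception on $S^3$ is left open.

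\item In Section \ref{sec:classification} we classify the compact solitons with constant dilaton (Theorem \ref{thm:classification}). Those with $\kappa f^2=1$ correspond to what we call vortex structures. Each of them either is locally Heisenberg, or is an inhomogeneous metric on a spherical space form.

\item In Section \ref{sec:existence} we show that the last alternative occurs on every spherical space form, with arbitrarily large volume (Theorem \ref{thm:existence}). On $S^3$, every polystable divisor of degree $N$ on $\mathbb{CP}^1$ gives a soliton of volume $4\pi^2N(N+4)\kappa^{3/2}$, from which the divisor can be recovered.

\item In Section \ref{sec:gap} we prove, with no assumption on the dilaton, that a compact soliton is hyperbolic if the scalar curvature of $\nabla^{g,H}$ is at most $-\frac{9}{2\kappa}$ (Theorem \ref{thm:gap}). The hyperbolic value is $-\frac{6}{\kappa}$, and the statement becomes false with the bound $-\frac{4}{\kappa}$.
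\end{itemize}

\noindent
We do not decide whether compact solitons with non-constant dilaton exist, so this question of \cite{MMS24} remains open. Nor do we list all the solutions of the vortex system. In particular, we make no claim of uniqueness for a given divisor.

\section{The Heterotic soliton system on three-manifolds}\label{sec:system}

In this section we rewrite \eqref{eq:system} in terms of a shifted Einstein tensor and characterize the solutions with constant dilaton.

\subsection{Preliminaries}

Throughout, $M$ is a closed, connected, oriented three-manifold and $\nabla$ is the Levi-Civita connection. We use $\Delta=\dv\dd$, which is minus the Laplacian of \cite{MMS24}. Symmetric tensors are identified with endomorphisms, and $|S|^2=\Tr(S^2)$. Replacing $(g,f)$ by $(\kappa^{-1}g,\kappa^{1/2}f)$, we assume that $\kappa=1$, except in the statements of the theorems.

By \cite[Sections 3.1 and 4.1, Lemma A.1]{MMS24}, the system \eqref{eq:system} reads:
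\begin{equation}\label{eq:expanded}
\dd f=f\varphi,\qquad \Ric^g+\nabla\varphi-\tfrac12f^2g+Z=0,\qquad \dv\varphi=|\varphi|^2-f^2+\tfrac12\Tr\,Z,
\end{equation}
where $Z=\mR^{g,H}\circ\mR^{g,H}$ is given by:
\begin{align*}
Z={}&-(\Ric^g)^2+(s_g-\tfrac12f^2)\Ric^g+\big(|\Ric^g|^2-\tfrac12s_g^2+\tfrac14|\dd f|^2+\tfrac18f^4\big)g\\
&+\tfrac12[\ast\dd f,\Ric^g]+\tfrac14\,\dd f\otimes\dd f .
\end{align*}
By the first equation, $f$ vanishes everywhere or nowhere. If $f=0$, integrating the last equation shows that $\varphi=0$ and that $g$ is flat. Otherwise we orient $M$ so that $f>0$, and then $\varphi=\dd\log f$. Set:
\[
S:=\Ric^g+\big(\tfrac14f^2-\tfrac12s_g\big)g,\qquad t:=\Tr\,S=\tfrac34f^2-\tfrac12s_g .
\]
The contracted Bianchi identity becomes $\dv S=\frac14\dd(f^2)$.

\begin{lemma}
Let $f>0$ and $\varphi=\dd\log f$. Then \eqref{eq:expanded} is equivalent to:
\begin{gather}
\nabla\varphi+\tfrac14f^2\varphi\otimes\varphi=S^2-S-\tfrac12[\ast\dd f,S]+\big(t-|S|^2-\tfrac14|\dd f|^2\big)g,\label{eq:hessian}\\
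f^2=3|S|^2-2t+|\varphi|^2+\tfrac32|\dd f|^2 .\label{eq:constraint}
\end{gather}
These equations imply:
\begin{equation}\label{eq:trace}
\dv\varphi=2t-2|S|^2-|\dd f|^2=\tfrac16\big(4|\varphi|^2-2s_g-f^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $\Ric^g=S+(\frac12f^2-t)g$ gives:
\[
Z=-S^2+\big(|S|^2+\tfrac14|\dd f|^2\big)g+\tfrac12[\ast\dd f,S]+\tfrac14\,\dd f\otimes\dd f .
\]
The second equation of \eqref{eq:expanded} is therefore \eqref{eq:hessian}, whose trace is the first equality in \eqref{eq:trace}. This turns the third equation of \eqref{eq:expanded} into \eqref{eq:constraint}. Eliminating $|S|^2$ gives the second equality in \eqref{eq:trace}.
\end{proof}

\subsection{General properties}

The next lemma restates the trichotomy found in \cite{MMS22,MMS24}.

\begin{lemma}\label{lemma:projection}
A metric $g$ and a constant $f>0$ form a Heterotic soliton if and only if $\Ric^g+\frac12f^2g$ is an orthogonal projection of rank $f^2$. This projection is then $S$.
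\end{lemma}

\begin{proof}
For constant $f$, equations \eqref{eq:hessian}--\eqref{eq:trace} amount to $S^2=S$ and $t=f^2$. These give $S=\Ric^g+\frac12f^2g$. Conversely, if $\Ric^g+\frac12f^2g$ is a projection of rank $f^2$, then $s_g=-\frac12f^2$, so it coincides with $S$.
\end{proof}

\begin{proposition}\label{prop:constant}
A Heterotic soliton on $M$ has constant dilaton if and only if $s_g$ and $|\Ric^g|$ are constant.
\end{proposition}

\begin{proof}
One implication follows from Lemma \ref{lemma:projection}. For the other, suppose that $s_g$ and $|\Ric^g|$ are constant and that $y:=f^2$ is not. Let $y_-<y_+$ be the extreme values of $y$ and put $y_0:=-2s_g$. By \eqref{eq:trace} we have $\Delta f^{-2/3}=\frac19(y-y_0)f^{-2/3}$, and integration gives $y_-<y_0<y_+$.

Let $E$ be the trace-free Ricci tensor, which has constant norm. Since $|S|^2=\frac13t^2+|E|^2$, equation \eqref{eq:constraint} reads:
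\[
\big(1+\tfrac32y\big)|\varphi|^2=y+2t-t^2-3|E|^2,\qquad t=\tfrac14(3y+y_0).
\]
The right-hand side is a quadratic polynomial in $y$ with constant coefficients, and it vanishes at $y_\pm$. Hence:
\begin{equation}\label{eq:quadratic}
\big(1+\tfrac32y\big)|\varphi|^2=\tfrac9{16}(y_+-y)(y-y_-),\qquad 9(y_++y_-)+6y_0=40 .
\end{equation}
In particular $y_+>\frac53$.

At a maximum point of $y$ we have $\varphi=0$ and $\nabla\varphi\le0$. There $c:=-\dv\varphi=\frac16(y_+-y_0)>0$ and $|\nabla\varphi|^2\le c^2$. Applying $\Delta$ to the first identity of \eqref{eq:quadratic} at this point gives:
\[
\tfrac98\,y_+(y_+-y_-)\,c=(2+3y_+)|\nabla\varphi|^2\le(2+3y_+)\,c^2 .
\]
Since $y_+-y_->6c$, we obtain $\frac{27}4y_+<2+3y_+$. Thus $y_+<\frac8{15}$, a contradiction.
\end{proof}

\section{Classification of Heterotic solitons with constant dilaton}\label{sec:classification}

The case to be understood is the one in which $S$ has rank one. After passing to a double cover if necessary, there is then a unit one-form $\eta$, with dual vector field $\xi$, such that:
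\begin{equation}\label{eq:ricci}
\Ric^g=\eta\otimes\eta-\tfrac12g .
\end{equation}

\subsection{Structure equations}

For a complex one-form $\alpha$ we write $[\alpha]:=\frac i2\alpha\wedge\bar\alpha$, and $|\alpha|^2$ denotes the symmetric product $\alpha\bar\alpha$.

\begin{lemma}\label{lemma:structure}
A metric $g$ and a unit one-form $\eta$ satisfy \eqref{eq:ricci} if and only if locally $\eta=A+B$ and $g=\eta^2+|\alpha+\bar\beta|^2$, for real one-forms $A,B$ and complex one-forms $\alpha,\beta$ such that:
\begin{equation}\label{eq:structure}
\dd\alpha=iA\wedge\alpha,\quad \dd\beta=iB\wedge\beta,\quad \dd A=[\beta],\quad \dd B=[\alpha],\quad \beta=b\,\alpha\ \text{ with }|b|<1 .
\end{equation}
The pair $(\alpha,\beta)$ is determined by $(g,\eta)$ up to the change $(e^{i\theta}\alpha,e^{-i\theta}\beta)$, where $\theta$ is a real function.
\end{lemma}

\begin{proof}
Complete $e^3=\eta$ to a local orthonormal coframe, with connection forms defined by $\dd e^i=-\omega_{ij}\wedge e^j$. Put $\vartheta=e^1+ie^2$, $\chi=\omega_{13}+i\omega_{23}$ and $\psi=\omega_{12}$. The forms $\chi$ and $\psi$ are uniquely determined by:
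\begin{equation}\label{eq:cartan1}
\dd\vartheta=i\psi\wedge\vartheta+\eta\wedge\chi,\qquad \dd\eta=\operatorname{Re}(\bar\chi\wedge\vartheta).
\end{equation}
Equation \eqref{eq:ricci} says that the curvature operator is diagonal in this coframe, with sectional curvatures $K_{13}=K_{23}=\frac14$ and $K_{12}=-\frac34$. Equivalently:
\begin{equation}\label{eq:cartan2}
\dd\chi=i\psi\wedge\chi-\tfrac14\eta\wedge\vartheta,\qquad \dd\psi=[\chi]-\tfrac34[\vartheta].
\end{equation}
Consider the invertible substitution:
\[
\alpha=\tfrac12\vartheta-i\chi,\qquad \bar\beta=\tfrac12\vartheta+i\chi,\qquad A=\tfrac12\eta+\psi,\qquad B=\tfrac12\eta-\psi .
\]
The equations for $\dd\vartheta$ and $\dd\chi$ become the first two equations of \eqref{eq:structure}. Those for $\dd\eta$ and $\dd\psi$ become:
\[
\dd\eta=[\alpha]+[\beta],\qquad \dd\psi=\tfrac12\big([\beta]-[\alpha]\big)+\operatorname{Im}(\alpha\wedge\beta).
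\]
When $\alpha\wedge\beta=0$, these are equivalent to $\dd A=[\beta]$ and $\dd B=[\alpha]$. In particular \eqref{eq:structure} implies \eqref{eq:ricci}.

Conversely, assume \eqref{eq:ricci}. The Bianchi identity gives $\dv\xi=0$ and $\nabla_\xi\xi=0$. Since $\chi$ represents $\nabla\xi$, we have $\chi=i\ell\,\vartheta+\sigma\bar\vartheta$ with $\ell$ real and $\sigma$ complex. The identity
\[
\Ric^g(\xi,\xi)=\dv(\nabla_\xi\xi)-\xi(\dv\xi)-\Tr(\nabla\xi\circ\nabla\xi)
\]
yields $\ell^2-|\sigma|^2=\frac14$; these facts about $\xi$ are also in \cite{SW1}. Changing the sign of $e^2$ if needed, we have $\ell\ge\frac12$. Then:
\[
\alpha\wedge\beta=\big(\tfrac14-\ell^2+|\sigma|^2\big)\,\vartheta\wedge\bar\vartheta=0,\qquad
[\alpha]=\big(\ell+\tfrac12\big)[\vartheta],\qquad [\beta]=\big(\ell-\tfrac12\big)[\vartheta].
\]
Hence $\beta=b\alpha$ with $|b|<1$, and \eqref{eq:structure} holds.

Finally, \eqref{eq:structure} makes $[\vartheta]=[\alpha]-[\beta]$ a positive multiple of $\dd\eta$. This fixes $\vartheta$ up to a phase, and $\chi$ changes by the same phase.
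\end{proof}

\subsection{Vortex structures}

Let $\eta$ be a contact form with Reeb field $\xi$. A \emph{transverse metric} is a symmetric tensor $h$, positive on $\ker\eta$, with $\xi\lrcorner h=0$ and $\mathcal L_\xi h=0$. Locally it is a metric on the surface of Reeb orbits, which we orient by $\dd\eta$. We denote its curvature, area form, Laplacian and Hodge operator by $K_h$, $\nu_h$, $\Delta_h$ and $\ast$. In a holomorphic coordinate $z$ on this surface we write $h=e^{2u}|\dd z|^2$. For a real function $k$ and a real one-form $\zeta$ we have:
\begin{equation}\label{eq:type}
(\dd k+i\zeta)\wedge\dd z=0\iff \xi(k)=0\ \text{ and }\ \zeta=\ast\dd k .
\end{equation}

\begin{definition}
A \emph{vortex structure} $(\eta,h,q)$ consists of a contact form, a transverse metric, and a complex symmetric tensor which is locally of the form $q=Q\,\dd z^2$. Writing $|q|:=e^{-2u}|Q|$, we require:
\begin{equation}\label{eq:vortex}
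(\dd Q-iQ\eta)\wedge\dd z=0,\qquad K_h=|q|^2<1,\qquad \dd\eta=(1+|q|^2)\,\nu_h .
\end{equation}
\end{definition}

\noindent
The first equation says that $q$ is a CR-holomorphic quadratic differential with $\mathcal L_\xi q=iq$.

\begin{proposition}\label{prop:bijection}
Solutions $(g,\eta)$ of \eqref{eq:ricci} correspond bijectively to vortex structures through:
\begin{equation}\label{eq:metric}
g=\eta^2+(1+|q|^2)\,h+2\operatorname{Re}q .
\end{equation}
The volume form of $g$ is $\pm(1-|q|^2)\,\eta\wedge\nu_h$. The pair $(g,-\eta)$ corresponds to $(-\eta,h,\bar q)$.
\end{proposition}

\begin{proof}
Given $(g,\eta)$, Lemma \ref{lemma:structure} provides globally defined tensors $h:=|\alpha|^2$ and $q:=\alpha\beta$, with $|q|=|b|$. They satisfy \eqref{eq:metric}. Since $\dd\eta=(1+|b|^2)[\alpha]$ and $\alpha(\xi)=0$, the form $\eta$ is contact with Reeb field $\xi$. Moreover $\mathcal L_\xi\alpha=iA(\xi)\alpha$, so $h$ is a transverse metric. After a change of phase:
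\begin{equation}\label{eq:gauge}
\alpha=e^u\,\dd z,\qquad \beta=e^{-u}Q\,\dd z,\qquad B=\eta-A .
\end{equation}

For forms of the shape \eqref{eq:gauge}, the equation $\dd\alpha=iA\wedge\alpha$ is equivalent to $A=-\ast\dd u$, by \eqref{eq:type}. With this value of $A$ we have:
\[
\dd A=K_h\nu_h,\qquad \dd\beta-iB\wedge\beta=e^{-u}(\dd Q-iQ\eta)\wedge\dd z .
\]
The remaining conditions in \eqref{eq:structure} are therefore equivalent to \eqref{eq:vortex}. This shows that $(\eta,h,q)$ is a vortex structure. It also shows that any vortex structure defines, through \eqref{eq:gauge} with $A=-\ast\dd u$, a solution of \eqref{eq:structure}. The two constructions are mutually inverse.

The volume form is $\pm\eta\wedge([\alpha]-[\beta])$. The last claim holds because $(\bar\alpha,\bar\beta,-A,-B)$ also solves \eqref{eq:structure}.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $g$ be a metric on $M$ with principal Ricci curvatures $(-\frac12,-\frac12,\frac12)$, and let $(\eta,h,q)$ be its vortex structure on $M$ or on a double cover. If $q\equiv0$, then $g$ is locally isometric to the Heisenberg group. Otherwise $g$ is not locally homogeneous and $M$ is diffeomorphic to a spherical space form.
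\end{proposition}

\begin{proof}
If $q\equiv0$, then $h$ is flat and $\dd\eta=\nu_h$. Locally $g=(\dd\theta+x\,\dd y)^2+\dd x^2+\dd y^2$, which is the Heisenberg metric.

Suppose that $q\not\equiv0$. Where $Q\neq0$, equation \eqref{eq:type} gives $\eta=\dd\arg Q-\ast\dd\log|Q|$. Differentiating and using \eqref{eq:vortex}, we obtain:
\begin{equation}\label{eq:logq}
\Delta_h\log|q|=|q|^2-1<0 .
\end{equation}
So $|q|$ is not constant. As $|q|$ is determined locally by $g$, the metric is not locally homogeneous.

We now construct a metric of positive Ricci curvature. The field $\xi$ is a unit Killing field of $\eta^2+h$, and the Laplacian of this metric acts as $\Delta_h$ on $\xi$-invariant functions. Hence, for every $\xi$-invariant function $F$ of mean zero, the equation $\Delta_hk=F$ has a unique $\xi$-invariant solution of mean zero. Since $K_h\ge0$ is not identically zero, there are unique positive constants $c_1,c_2$ for which we can solve:
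\[
\Delta_hk_1=K_h-c_1,\qquad \Delta_hk_2=c_2e^{2k_1}-1-K_h .
\]
Put $h_1=e^{2k_1}h$ and $\eta_1=\eta+\ast\dd k_2$. Then $K_{h_1}=c_1e^{-2k_1}>0$ and $\dd\eta_1=c_2\nu_{h_1}$. By O'Neill's formulas, the principal Ricci curvatures of $\varepsilon^2\eta_1^2+h_1$ are $\frac12\varepsilon^2c_2^2$ and, twice, $K_{h_1}-\frac12\varepsilon^2c_2^2$. They are positive for small $\varepsilon>0$.

If we are on a double cover, the deck transformation preserves $h,k_1,k_2$ and changes the signs of $\eta$ and $\ast$. The new metric therefore descends to $M$. By Hamilton's theorem \cite{Ham}, a closed three-manifold with positive Ricci curvature is diffeomorphic to a spherical space form.
\end{proof}

\begin{remark}
Equation \eqref{eq:logq} reads $\Delta_h\log K_h=2K_h-2$. The local orbit spaces are thus generalized Ricci surfaces of type $(2,-2,0)$ in the terminology of Daniel and Zang \cite{DZ}, who relate certain types to Toda systems.
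\end{remark}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Consider a Heterotic soliton on $M$ with constant dilaton or, equivalently, with $s_g$ and $|\Ric^g|$ constant. Then exactly one of the following holds:
\begin{enumerate}
\item $f=0$ and $g$ is flat.
\item $\kappa f^2=3$ and $g$ has constant sectional curvature $-\frac1{4\kappa}$.
\item $\kappa f^2=2$ and the universal cover is $\mathrm E(1,1)$ or $\widetilde{\mathrm{SL}}(2,\mathbb R)$, with a left-invariant metric of principal Ricci curvatures $(0,0,-\frac1\kappa)$.
\item $\kappa f^2=1$ and $g$ is locally isometric to the Heisenberg group, with $s_g=-\frac1{2\kappa}$.
\item $\kappa f^2=1$ and, on $M$ or on a double cover, $\kappa^{-1}g$ is the metric \eqref{eq:metric} of a vortex structure with $q\not\equiv0$. In this case $M$ is diffeomorphic to a spherical space form and $g$ is not locally homogeneous.
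\end{enumerate}
Conversely, every pair $(g,f)$ in this list is a Heterotic soliton with constant dilaton.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:constant} and Lemma \ref{lemma:projection}, it suffices to go through the possible ranks of $S$ for $f\ne0$. Rank three is case (2). Rank one gives cases (4) and (5), by Propositions \ref{prop:bijection} and \ref{prop:dichotomy}.

Rank two is known \cite{MMS22,MMS24}. Here the sectional curvatures lie in $[-\frac12,\frac12]$, and all planes containing $\ker S$ have curvature $-\frac12$. By \cite[Theorem 1.1]{SW1}, a closed non-hyperbolic three-manifold with $\sec\ge-1$, in which every tangent vector lies in a plane of curvature $-1$, is covered by $\mathrm E(1,1)$ or $\widetilde{\mathrm{SL}}(2,\mathbb R)$ with a left-invariant metric. After rescaling, this gives case (3).

The converse follows from Lemma \ref{lemma:projection} and Proposition \ref{prop:bijection}.
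\end{proof}

\section{Heterotic solitons on spherical space forms}\label{sec:existence}

We now construct solitons of type (5), by solving a Liouville system on the two-sphere with the Leray--Schauder degree. The stability condition that appears is familiar from the different equations for cosmic strings and gravitating vortices \cite{Yang,GPY}. The plan of proving compactness modulo M\"obius transformations, and then excluding the limit divisor, is taken from Garcia-Fernandez, Pingali and Yao \cite{GPY}.

\subsection{Reduction to the two-sphere}

Let $g_0$ be the unit round metric on $S^2=\mathbb{CP}^1$, with area form $\nu_0$ and Laplacian $\Delta$. Let $P\ne0$ be a homogeneous polynomial of degree $N\ge1$ on $\mathbb C^2$. We regard its divisor $D$ as a measure of mass $N$ on $S^2$. The restriction of $|P|^2$ to the unit sphere $S^3$ descends to a smooth function $W$ on $S^2$, and:
\[
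\tfrac12\,\dd\ast\dd\log W=2\pi D-\tfrac N2\,\nu_0 .
\]
The divisor is \emph{stable} if all its multiplicities are less than $N/2$. It is \emph{polystable} if it is stable or consists of two points of multiplicity $N/2$.

For $0\le\tau\le1$ and $\tau N\le m\le N$, and with the convention $W^0=1$, consider the system:
\begin{equation}\label{eq:liouville}
1-\Delta u=W^\tau e^{2v},\qquad 1+\tfrac m2-\Delta v=e^{2u}.
\end{equation}
Continuous weak solutions are of class $C^1$. They are smooth where $W>0$, and everywhere if $\tau\in\{0,1\}$. The metric $h=e^{2u}g_0$ has area $2\pi(m+2)$ and curvature $K=W^\tau e^{2v-2u}$. The function $w=\frac12\log K$ satisfies the conformally invariant equation:
\begin{equation}\label{eq:w}
\dd\ast\dd w=(K-1)\,\nu_h+2\pi\mu,\qquad \mu:=\tau D+\frac{m-\tau N}{4\pi}\,\nu_0\ge0 .
\end{equation}

\begin{lemma}\label{lemma:K}
Every solution of \eqref{eq:liouville} satisfies $K\le1$. If $(\tau,m)=(1,N)$, then $K<1$.
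\end{lemma}

\begin{proof}
The function $w$ is smooth near a maximum point of $K$, so \eqref{eq:w} gives $K\le1$ there. If $(\tau,m)=(1,N)$, then $w\le0$ solves $\Delta_hw=e^{2w}-1$ on the connected set $\{W>0\}$, and it tends to $-\infty$ at the zeros of $W$. The strong maximum principle gives $w<0$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $(u,v)$ solve \eqref{eq:liouville} with $(\tau,m)=(1,N)$. On $S^3\subset\mathbb C^2$ put $\eta_0=\operatorname{Im}(\bar z_1\dd z_1+\bar z_2\dd z_2)$ and $\lambda=z_1\dd z_2-z_2\dd z_1$. Omitting pull-backs by the Hopf map, the formulas
\begin{equation}\label{eq:lift}
\eta=(N+4)\,\eta_0-\ast\dd(u+v),\qquad h=e^{2u}g_0,\qquad q=4e^{u+v}P\,\lambda^2
\end{equation}
define a vortex structure whose Reeb orbits are the Hopf fibres. The metric \eqref{eq:metric} has volume $4\pi^2N(N+4)$.
\end{proposition}

\begin{proof}
We have $g_0=4|\lambda|^2$ and $\dd\eta_0=\frac12\nu_0$. Hence $|q|^2=We^{2v-2u}=K_h$, which is less than one by Lemma \ref{lemma:K}. Moreover:
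\[
\dd\eta=\big(\tfrac N2+2-\Delta u-\Delta v\big)\nu_0=(1+K_h)\,\nu_h .
\]
So $\eta$ is a contact form whose Reeb orbits are the fibres.

It suffices to check the first equation of \eqref{eq:vortex} on the dense set $z_1\ne0$. There we take $z=z_2/z_1$, so that $Q=4e^{u+v}z_1^{N+4}P(1,z)$. Modulo $\dd z$ we have $\dd z_1\equiv iz_1\eta_0$ and $\dd(u+v)\equiv-i\ast\dd(u+v)$. Thus $\dd Q\equiv iQ\eta$.

The integral of $\eta$ over a fibre is $2\pi(N+4)$, and $\int_{S^2}(1-K_h)\nu_h=2\pi N$. Their product is the volume.
\end{proof}

\subsection{A priori estimates}

View $S^2$ as the unit sphere in $\mathbb R^3$, with position vector $x$. We call a conformal metric $h$ \emph{balanced} if $\int_{S^2}x\,K_h\nu_h=0$. The next proof is a blow-up argument in the spirit of \cite{BM}.

\begin{lemma}\label{lemma:balanced}
Let $h=e^{2u}g_0$, with $u\in C^1(S^2)$, be balanced, with $0\le K_h\le1$ and area at most $\Lambda$. Then $\|u\|_{C^{1,1/2}}\le C(\Lambda)$.
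\end{lemma}

\begin{proof}
It is enough to bound $u$ from above. Indeed, $\Delta u=1-K_he^{2u}$ is then bounded, and $\max u\ge0$ because the area is at least $4\pi$, so elliptic estimates apply.

Suppose that $\max u_j\to\infty$ along a sequence of such metrics $h_j$. After rotations, the maxima are attained at a fixed point $x_0$. Rescaling the stereographic coordinate centred at $x_0$, we write $h_j=e^{2U_j}|\dd\zeta|^2$ with $U_j\le U_j(0)=0$. Let $\overline U_j(R)$ be the mean of $U_j$ on the circle $|\zeta|=R$. Then:
\[
-2\pi R\,\overline U_j'(R)=\rho_j(R):=\int_{|\zeta|\le R}K_{h_j}\nu_{h_j}\le\pi R^2 ,
\]
so $\overline U_j(1)\ge-\frac14$.

For fixed $R$ the discs $|\zeta|\le R$ shrink to $x_0$. Since $h_j$ is balanced, we have $\int(1+\langle x,x_0\rangle)K_{h_j}\nu_{h_j}=4\pi$, and the integrand is non-negative. It follows that $\limsup_j\rho_j(R)\le2\pi$. Therefore $\liminf_j\overline U_j(R)\ge-\frac14-\log R$ for $R\ge1$. Jensen's inequality and Fatou's lemma now give the contradiction:
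\[
\Lambda\ge\liminf_j\int_1^\infty2\pi R\,e^{2\overline U_j(R)}\,\dd R\ge2\pi e^{-1/2}\int_1^\infty\frac{\dd R}R=\infty .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:pohozaev}
Let $h=e^{2u}g_0$, with $u\in C^1(S^2)$, have curvature $K=e^{2w}\le1$. Suppose that $w\in L^1$ satisfies
\[
\dd\ast\dd w=(K-1)\,\nu_h+2\pi(n_0\delta_0+n_\infty\delta_\infty)
\]
for real numbers $n_0,n_\infty\ge0$. Then $n_0=n_\infty$.
\end{lemma}

\begin{proof}
Write $z=e^{r+i\theta}$, $h=e^{2U}(\dd r^2+\dd\theta^2)$ and $V=U+w$. The functions $U$ and $V$ are smooth on the cylinder, where:
\[
U_{rr}+U_{\theta\theta}=-e^{2V},\qquad V_{rr}+V_{\theta\theta}=-e^{2U}.
\]
Differentiating in $r$ and integrating by parts in $\theta$ shows that the Pohozaev-type quantity
\[
I=\int_0^{2\pi}\big(2U_rV_r-2U_\theta V_\theta+e^{2U}+e^{2V}\big)\,\dd\theta
\]
is independent of $r$. Near $z=0$, the functions $U-\log|z|$ and $w-n_0\log|z|$ have bounded Laplacian, hence are $C^1$ in $z$. Letting $r\to-\infty$ gives $I=4\pi(1+n_0)$. In the same way, $r\to+\infty$ gives $I=4\pi(1+n_\infty)$.
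\end{proof}

\begin{proposition}\label{prop:apriori}
If $D$ is stable, then $\|u\|_{C^0}$ is uniformly bounded over all solutions of \eqref{eq:liouville} with $m=N$ and $0\le\tau\le1$.
\end{proposition}

\begin{proof}
Suppose that $\|u_j\|_{C^0}\to\infty$ for solutions with parameters $\tau_j\to\tau$. Hersch's lemma \cite{Her} states that a finite positive measure on $S^2$ without atoms has zero centre of mass after a suitable M\"obius transformation. So there are M\"obius transformations $\Phi_j$ for which $\Phi_j^*h_j=e^{2\tilde u_j}g_0$ is balanced. We pass to subsequences freely. By Lemmas \ref{lemma:K} and \ref{lemma:balanced}, $\tilde u_j$ converges in $C^1$. As $u_j$ is unbounded, $\Phi_j$ leaves every compact subset of $\mathrm{PSL}(2,\mathbb C)$.

Write $\Phi_j^{-1}$ as a dilation composed on both sides with rotations. We find points $p,p',p''$ such that $\Phi_j^{-1}\to p'$ locally uniformly on $S^2\setminus\{p\}$ and $\Phi_j^{-1}(p)\to p''$. Let $n$ be $\tau$ times the multiplicity of $p$ in $D$, so that $0\le n<N/2$. The measures in \eqref{eq:w} satisfy:
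\[
\Phi_j^*\mu_j\rightharpoonup(N-n)\,\delta_{p'}+n\,\delta_{p''} .
\]

The functions $\tilde w_j=w_j\circ\Phi_j\le0$ satisfy the pull-back of \eqref{eq:w}. Their Laplacians are thus measures of bounded mass, bounded below by a fixed negative multiple of $\nu_0$. Let $c_j\le0$ be the mean of $\tilde w_j$. By Green's formula, $\tilde w_j-c_j$ is precompact in $L^1$ and uniformly bounded above. Since $\int e^{2\tilde w_j+2\tilde u_j}\nu_0=4\pi$, the $c_j$ are bounded below. Hence $\tilde w_j$ converges in $L^1$ and almost everywhere, and the equations pass to the limit by dominated convergence.

After a fixed M\"obius transformation, the limit satisfies the hypotheses of Lemma \ref{lemma:pohozaev}. The weights are $(n,N-n)$ if $p'\ne p''$ and $(0,N)$ otherwise. In both cases they are different, a contradiction.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:degree}
The system \eqref{eq:liouville} with $(\tau,m)=(1,N)$ has a solution in each of the following cases:
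\begin{enumerate}
\item[(a)] $W$ is invariant under a finite group $G\subset\mathrm O(3)$ that fixes no non-zero vector. The solution can then be chosen $G$-invariant.
\item[(b)] $D$ is polystable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the Banach space of continuous functions of mean zero on $S^2$. Given $\mathring u\in X$, add a constant to obtain $u$ with $\int e^{2u}\nu_0=2\pi(m+2)$. Solve the second equation of \eqref{eq:liouville} for $v$, normalized by $\int W^\tau e^{2v}\nu_0=4\pi$. Then define $T_{\tau,m}(\mathring u)\in X$ by:
\[
1-\Delta\,T_{\tau,m}(\mathring u)=W^\tau e^{2v}.
\]
Fixed points of $T_{\tau,m}$ correspond to solutions of \eqref{eq:liouville}. The map $\tau\mapsto W^\tau$ is continuous from $[0,1]$ to $L^2$, and the Sobolev space $H^2(S^2)$ embeds compactly in $C^0$. Hence $T$ is continuous and compact, jointly in $(\tau,m,\mathring u)$. We use the standard properties of the Leray--Schauder degree \cite{Dei}.

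(a) The map $T_{\tau,m}$ preserves the subspace $X^G$ of invariant functions, and invariant metrics are balanced. By Lemmas \ref{lemma:K} and \ref{lemma:balanced}, the fixed points in $X^G$ are bounded uniformly in $(\tau,m)$. So the degree of $\mathrm{Id}-T_{\tau,m}$ on a large ball of $X^G$ does not depend on $(\tau,m)$. We compute it at $(0,0)$.

There $K\le1$ and the area is $4\pi$, so $K=1$ by the Gauss--Bonnet theorem. Then $h$ is a M\"obius pull-back of $g_0$, and $e^{-u}$ is the restriction of an affine function on $\mathbb R^3$. By invariance it is constant, so $0$ is the only fixed point in $X^G$. The derivative of $\mathrm{Id}-T_{0,0}$ at $0$ is $\mathrm{Id}-4\Delta^{-2}$. Its kernel consists of the linear functions and meets $X^G$ trivially. The degree is therefore $\pm1$, and $T_{1,N}$ has a fixed point in $X^G$.

(b) Suppose that $D$ consists of two points of equal multiplicity. A solution amounts to a conformal metric with $K\geq 0$ satisfying \eqref{eq:w} with $\mu=D$, so solvability is M\"obius invariant. We may thus take the two points to be antipodal and apply (a) with $G=\{\pm\mathrm{Id}\}$.

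Now let $D$ be stable. The maps $T_{0,m}$ do not involve $W$ and commute with the antipodal map. By the argument in (a), the degree of $\mathrm{Id}-T_{0,N}$ on a large ball of even functions is $\pm1$. By Proposition \ref{prop:apriori}, the degree of $\mathrm{Id}-T_{\tau,N}$ on a large ball of $X$ is defined and independent of $\tau$. At $\tau=0$ it is odd, by Lemma \ref{lemma:parity} in the appendix. Hence $T_{1,N}$ has a fixed point.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $\kappa>0$.
\begin{enumerate}
\item For every polystable divisor $D$ of degree $N$ on $\mathbb{CP}^1$, the sphere $S^3$ carries a Heterotic soliton of type \textup{(5)} with volume $4\pi^2N(N+4)\kappa^{3/2}$. Its isometry class determines $D$ up to a holomorphic or antiholomorphic automorphism of $\mathbb{CP}^1$.
\item Every three-dimensional spherical space form carries Heterotic solitons of type \textup{(5)} with arbitrarily large volume.
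\end{enumerate}
Consequently, $M$ carries a Heterotic soliton with constant dilaton that is not locally homogeneous if and only if it is diffeomorphic to a spherical space form.
\end{theorem}

\begin{proof}
(1) Existence follows from Propositions \ref{prop:degree} and \ref{prop:lift} and Theorem \ref{thm:classification}. By Proposition \ref{prop:bijection}, an isometry between two of these solitons preserves the Hopf fibres, $h$ and $|q|$. It therefore induces a conformal diffeomorphism of $S^2$, possibly reversing orientation, that matches the zeros of $|q|$ with their orders.

(2) Every spherical space form is diffeomorphic to $S^3/\Gamma$ for a finite group $\Gamma\subset\mathrm U(2)$ acting freely \cite[\S4]{Sco}. The image of $\Gamma$ in $\mathrm{SO}(3)$ lies in a finite non-cyclic group $G$, since every cyclic subgroup lies in a dihedral one. The group $G$ fixes no non-zero vector. Let $\widetilde G\subset\mathrm{SU}(2)$ be its preimage.

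For even $N$, the character of $\widetilde G$ on the homogeneous polynomials of degree $N$ equals $N+1$ at $\pm\mathrm{Id}$. At the other elements it is bounded independently of $N$. Hence there is a $\widetilde G$-invariant polynomial $P\ne0$ of every large even degree. Choose such a degree with $N+4$ divisible by $2|\Gamma|$, and take a $G$-invariant solution $(u,v)$ from Proposition \ref{prop:degree}(a).

Every $\gamma\in\Gamma$ can be written as $\zeta\gamma'$ with $\gamma'\in\widetilde G$ and $\zeta^2=\det\gamma$. Thus:
\[
\gamma^*(P\lambda^2)=\zeta^{N+4}P\lambda^2=P\lambda^2 .
\]
The vortex structure \eqref{eq:lift} is therefore $\Gamma$-invariant. It defines a soliton on $S^3/\Gamma$ of volume $4\pi^2N(N+4)\kappa^{3/2}/|\Gamma|$. The last assertion now follows from Theorem \ref{thm:classification}.
\end{proof}

\begin{remark}
Any $N\ge3$ distinct points form a stable divisor. Modulo M\"obius transformations, such divisors depend on $2N-6$ real parameters. So for each $N\ge4$ there are uncountably many non-isometric solitons on $S^3$ with the same $\kappa$ and the same volume. By the main theorem of \cite{MMS24}, none of them is strong.
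\end{remark}

\section{Global rigidity of hyperbolic Heterotic solitons}\label{sec:gap}

In this section the dilaton is arbitrary. The scalar curvature of $\nabla^{g,H}$ is $s_g-\frac32f^2=-2t$. For a soliton with $f>0$, let $E$ be the trace-free Ricci tensor and put:
\[
a=|E|^2,\qquad b=|\dd f|^2,\qquad r=3-t .
\]
By \eqref{eq:constraint} and \eqref{eq:trace} we have:
\begin{align*}
L_1&:=2t-3-f^2=(t-1)r-3a-\tfrac32b-|\varphi|^2,\\
L_2&:=\dv\varphi+\tfrac14b=\tfrac23tr-2a-\tfrac34b .
\end{align*}

\begin{lemma}\label{lemma:integral}
The function $J:=(4t-6)a+6\,\Tr(E^3)+b+L_1L_2$ satisfies $\int_Me^{f^2/8}J\,\nu_g=0$.
\end{lemma}

\begin{proof}
The tensor $Y=6S-(3+f^2)g=6E+L_1g$ has divergence $f^2\varphi$. Hence:
\[
e^{-f^2/8}\dv\big(e^{f^2/8}\,Y\varphi\big)=b+\big\langle Y,\nabla\varphi+\tfrac14f^2\varphi\otimes\varphi\big\rangle=b+L_1L_2+6\langle E,S^2-S\rangle .
\]
The second step uses \eqref{eq:hessian}; the commutator does not contribute because $E$ commutes with $S$. Finally, $\langle E,S^2-S\rangle=(\frac23t-1)a+\Tr(E^3)$.
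\end{proof}

\begin{theorem}\label{thm:gap}
If a Heterotic soliton on $M$ satisfies $\kappa\,(s_g-\frac32f^2)\le-\frac92$ everywhere, then $\kappa f^2=3$ and $g$ has constant sectional curvature $-\frac1{4\kappa}$.
\end{theorem}

\begin{proof}
The hypothesis excludes $f=0$ and reads $t\ge\frac94$. It implies $(t-1)r\le1$ and $tr<2$. A trace-free symmetric $3\times3$ matrix satisfies $\sqrt6\,|\Tr(E^3)|\le|E|^3$, so:
\[
J\ge(3-\sqrt{6a})\,a+b+L_1L_2 .
\]
We claim that $J\ge0$ at every point, with equality only where $a=b=0$. There are three cases.

If $a\ge\frac32$, then $-L_1\ge2a$ and $-L_2\ge a$. Hence $J\ge(3+2a-\sqrt{6a})\,a>0$.

If $a<\frac32$ and $L_1L_2\ge0$, the claim is immediate.

Suppose finally that $L_1L_2<0$. Then $r>0$, since otherwise both factors are non-positive. As $L_1-\frac32L_2=-r-\frac38b-|\varphi|^2<0$, we must have $L_1<0<L_2$. From $L_2>0$ we get $a<\frac23$, so $3-\sqrt{6a}>1$. From $L_1<0$ we get $f^2>\frac32$, so $|\varphi|^2\le\frac23b$. Put $n=3a+\frac{13}6b$ and $c=tr\in(0,2)$. Using $(t-1)r\ge\frac c2$, we find:
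\[
0<-L_1\le n-\tfrac c2,\qquad 0<L_2\le\tfrac13(2c-n).
\]
Multiplying these inequalities gives:
\[
-L_1L_2\le\tfrac13\big(\tfrac12nc-(n-c)^2\big)<\tfrac n3\le a+b .
\]
Hence $J>0$, and the claim is proved.

Lemma \ref{lemma:integral} now shows that $E=0$ and $\dd f=0$. By Lemma \ref{lemma:projection}, $S=g$ and $f^2=3$.
\end{proof}

\begin{remark}
Hyperbolic solitons have $\kappa(s_g-\frac32f^2)=-6$, so the hypothesis holds on a $C^2$-neighbourhood of each of them. Together with Mostow rigidity, Theorem \ref{thm:gap} recovers the conclusion of \cite{MMS24} that they are isolated in the moduli space. The solitons of type (3) have $\kappa(s_g-\frac32f^2)=-4$, so the constant $-\frac92$ cannot be replaced by $-4$.
\end{remark}

\appendix

\section{Parity of the degree under an involution}

The following variant of Borsuk's theorem is classical. We include a proof for completeness.

\begin{lemma}\label{lemma:parity}
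Let $\iota$ be a linear isometric involution of a Banach space $X$, with eigenspaces $X^\pm$, and let $\Omega$ be an open ball centred at $0$. Let $T\colon\overline\Omega\to X$ be a compact map that commutes with $\iota$ and has no fixed point on $\partial\Omega$. Then the degrees of $\mathrm{Id}-T$ on $\Omega$ and on $\Omega\cap X^+$ have the same parity.
\end{lemma}

\begin{proof}
Approximate $T$ uniformly by a map $T'$ with finite-dimensional range, and replace $T'$ by $\frac12(T'+\iota T'\iota)$. Restrict to a finite-dimensional invariant subspace containing the range, then smooth and average again. Neither degree changes, so we may assume that $X$ is finite-dimensional and that $F=\mathrm{Id}-T$ is smooth.

Write $x=x^++x^-$. At points of $X^+$, the derivative of $F$ preserves $X^+$ and $X^-$. Add to $F$ a small generic constant in $X^+$, and then a small generic multiple of $x^-$. The zeros lying in $X^+$ become non-degenerate, both for $F|_{X^+}$ and for $F$.

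Fix a Euclidean norm on $X^-$ and consider the equivariant maps:
\[
x\mapsto F(x)+Lx^-+|x^-|^2c,\qquad L\in\mathrm{End}(X^-),\quad c\in X^+ .
\]
Wherever $x^-\ne0$, this expression is a submersion in $(L,c)$. By Sard's theorem, all zeros are non-degenerate for small generic $(L,c)$. The zeros outside $X^+$ occur in pairs $\{x,\iota x\}$, which proves the lemma.
\end{proof}

\end{document}
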